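\documentclass[onecolumn,10pt,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Mf}{M^*_{\mathrm{f}}}
\newcommand{\Mvf}{M^*_{\mathrm{vf}}}
\allowdisplaybreaks

\begin{document}

\title{Common-Message Networks with Feedback in the Nonasymptotic Regime: A Second-Order Max-Flow Min-Cut Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
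\maketitle

\begin{abstract}
A source multicasts one message over an arbitrary directed network of independent discrete memoryless channels, each of which feeds its output back to its own transmitter. We prove nonasymptotic converse and achievability bounds that depend on the same random variable: the smallest information density that crosses a cut moving from the source to the destination during the transmission. When each link has a single dispersion value, as happens when its capacity-achieving input distribution is unique, the bounds give the exact second-order term for both fixed-length and variable-length codes. This term is a quantile, respectively the mean, of a maximum of Brownian increments over the minimum cuts of the network. The normal approximation therefore fails in general. For $K$ identical channels in series, the Gaussian law is replaced by that of the largest eigenvalue of a $K\times K$ random matrix, and long lines of symmetric channels obey the Tracy--Widom law. Variable-length codes have zero dispersion if and only if all minimum cuts contain the same links of positive dispersion.
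\end{abstract}

\begin{IEEEkeywords}
Multicast network, finite blocklength regime, feedback, channel dispersion, network coding, variable-length coding, last-passage percolation.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{W}{e} study the delivery of a common message from a source $s$ to a set $\cD$ of destinations over a directed network whose links are independent discrete memoryless channels (DMCs). Each link returns its output to its own transmitter. This feedback leaves the capacity at its max-flow min-cut value \cite{ACLY,SYC}
\begin{equation}\label{eq:C}
C=\min_{d\in\cD}\ \min_{\Omega:\ s\in\Omega,\ d\notin\Omega}C(\Omega).
\end{equation}
Here, $\Omega$ is a set of nodes and $C(\Omega)$ is the total capacity of the links leaving it. Our goal is to find, for every topology, how fast the maximum coding rate approaches $C$.

For a single DMC, the logarithm of the largest code size at blocklength $n$ and error probability $\epsilon$ is $nC-\sqrt{nV}\,\Phi^{-1}(1-\epsilon)+o(\sqrt n)$, where $V$ is the dispersion \cite{Strassen,PPV10}. Wagner, Shende, and Altu\u{g} \cite{WSA} showed that feedback leaves this expansion unchanged when all capacity-achieving input distributions (CAIDs) have the same positive dispersion, and that it can improve the expansion when they do not. With variable-length codes, feedback removes the square-root term \cite{PPV11}; see \cite{Yavas} for the logarithmic term that remains.

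Trillingsgaard, Yang, Durisi, and Popovski \cite{TYDPfull,TYDPstop} took up these questions for a common message sent to two receivers over one broadcast channel. Under their assumptions, full feedback reduces the dispersion of fixed-length codes, and it brings the dispersion of variable-length codes to zero. Their results concern a single hop, as do the second-order results for multiple-access and broadcast channels in \cite{TanKosut,Kosut,TanBC}.

Much less is known when the message must pass through relays. Networks of independent DMCs satisfy the strong converse \cite{FongTanSC}. However, the separation and equivalence theorems \cite{SYC,KEM} rely on long blocks and do not preserve square-root terms. If each relay decodes and forwards $B$ blocks, a loss of order $n/B$ comes from waiting for the first block and a loss of order $\sqrt{nB}$ comes from the channel codes. Their sum is never of order $\sqrt n$. For the Gaussian degraded relay channel, the upper and lower bounds on the second-order term in \cite{FongTanRelay} have different orders.

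The closest earlier work concerns packet networks, in which a packet is either lost or received intact and the cost of headers is ignored. There, random linear network coding attains the minimum cut of the realized time-expanded graph \cite{HKM}, and a line network is a series of queues \cite{DDHE}. Glynn and Whitt \cite{GW} found the Brownian limit of queues in series, and its law was identified in \cite{Baryshnikov,GTW}. These arguments do not apply to noisy links such as the binary symmetric channel (BSC), where no received symbol can be trusted.

\subsubsection*{Contributions}
We obtain the following results for arbitrary directed graphs, with or without cycles.
\begin{itemize}
\item We prove a max-flow min-cut theorem that holds along the sample paths of the noise. Let $F_d(n)$ be the smallest information density that crosses a cut moving from $s$ to $d$ during $n$ time slots. Except with small probability, no code delivers more than $F_d(n)+\cO(\log n)$ bits to $d$ (Theorem~\ref{thm:conv}), and one code delivers $F_d(n)-\cO(n^{1/3}\log n)$ bits to every $d$ (Theorem~\ref{thm:ach}).
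\item For fixed-length codes, we determine the coefficient of $\sqrt n$ for every $\epsilon\in(0,1)$, provided that each link has a single dispersion value (Theorem~\ref{thm:flf}). For $K$ identical links in series, it is given by the largest eigenvalue of the Gaussian unitary ensemble (GUE). For symmetric links, we also allow $K$ to grow with $n$. The backoff from capacity is then $2\sqrt{nVK}$, with a Tracy--Widom correction (Theorem~\ref{thm:line}).
\item For variable-length codes, we determine the square-root term under the same assumption (Theorem~\ref{thm:vlf}), and we characterize the networks for which it vanishes (Corollary~\ref{cor:zero}).
\end{itemize}
To our knowledge, this is the first exact second-order characterization for noisy networks of arbitrary topology.

\subsubsection*{Intuition}
Consider two identical links in series. Suppose that the first link is unusually noisy early on and that the second is unusually noisy later. The total information density of each link may be typical, and yet the message is lost: the relay has too little to send while its outgoing link is good, and too much afterwards. The bottleneck is a cut that lies on the first link at first and then moves to the second. The noise determines when this move is most harmful, which leads to a maximum of Brownian increments.

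To attain this bound, a relay must forward information almost as soon as it arrives. We show that feedback turns every DMC into a reliable bit pipe whose throughput stays within $\cO(\log n)$ bits of the accumulated information density at all times. Random network coding is then run over these pipes. A destination does not know the speeds of the remote pipes, so the coding operations depend on these speeds only through a coarse record, over which the destination can afford to search.

\paragraph*{Organization}
Section~\ref{sec:model} describes the model and the limit law. Sections~\ref{sec:flf} and~\ref{sec:vlf} treat fixed-length and variable-length codes, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\paragraph*{Notation}
Logarithms are to base $2$, and $|x|_+=\max\{0,x\}$. The standard normal density and distribution function are $\phi$ and $\Phi$. Vectors are in boldface, and $\lfloor\cdot\rfloor$ acts on them entrywise. Convergence in distribution of random variables (RVs) is denoted by $\Rightarrow$. The letters $c,c'$ denote positive constants that may differ from one occurrence to the next. Unless stated otherwise, these and the constants implied by $\cO(\cdot)$ depend only on the network and on $\epsilon$.

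\section{System Model}\label{sec:model}
The network is a finite directed graph $(\cV,\cE)$ with a source $s$ and a nonempty set $\cD\subseteq\cV\setminus\{s\}$ of destinations reachable from $s$. Cycles and parallel links are allowed. Link $e$ goes from its tail $e^-$ to its head $e^+\ne e^-$. It is a DMC $W_e$ with finite alphabets and capacity $C_e>0$. Its input and output in slot $i$ are $X_{e,i}$ and $Y_{e,i}$. Given the past and the current inputs, the outputs in a slot are independent with laws $W_e(\cdot|X_{e,i})$.

Let $Q_e$ be the capacity-achieving output distribution of $W_e$. It is positive once the outputs that never occur are deleted. Define
\begin{equation}
\imath_e(x;y)\triangleq\log\frac{W_e(y|x)}{Q_e(y)},\qquad
S_e(t)\triangleq\sum_{i=1}^t\imath_e(X_{e,i};Y_{e,i}).
\end{equation}
The increments of $S_e$ are almost surely bounded. For $Y\sim W_e(\cdot|x)$, let
\begin{equation}
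g_e(x)\triangleq C_e-\EE[\imath_e(x;Y)],\qquad v_e(x)\triangleq\mathrm{Var}[\imath_e(x;Y)].
\end{equation}
By the optimality conditions for capacity, $g_e\ge0$, and $P$ is a CAID if and only if $PW_e=Q_e$ and $\sum_xP(x)g_e(x)=0$. We fix a CAID $P_e$ for each link. The asymptotic results use the assumption that, for each link, there is a number $V_e\ge0$ such that
\begin{equation}\label{eq:assumption}
\sum_xP(x)v_e(x)=V_e\qquad\text{for every CAID $P$ of $W_e$.}
\end{equation}
This holds whenever the CAID is unique. We do not require $v_e(x)$ to be constant in $x$, as is done for the analogous quantity in the converse of \cite{TYDPfull}. The bounds in Section~\ref{sec:nonasym} do not use \eqref{eq:assumption}.

For a family of functions $f=(f_e)_{e\in\cE}$ and a vector of times $\bt=(t_v)_{v\in\cV}$, define
\begin{equation}\label{eq:Gamma}
\Gamma(f,\bt)\triangleq\sum_{e\in\cE}\Big(f_e\big(\max\{t_{e^-},t_{e^+}\}\big)-f_e(t_{e^-})\Big).
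\end{equation}
A \emph{moving cut} for destination $d$ and horizon $n$ is a vector $\bt\in\{0,\dots,n\}^{\cV}$ with $t_s=0$ and $t_d=n$. Node $v$ joins the source side after slot $t_v$, and link $e$ \emph{crosses} the cut in the slots $t_{e^-}<i\le t_{e^+}$. The central quantity of this paper is
\begin{equation}\label{eq:F}
F_d(n)\triangleq\min_{\bt}\Gamma(S,\bt)
\end{equation}
where the minimum is over these moving cuts.

We next describe the limit law of $F_d(n)$. Let $\cK_d\triangleq\{\bu\in[0,1]^\cV:u_s=0,\ u_d=1\}$. For $\bu\in\cK_d$ and $0\le r<1$, the level set $\Omega_r\triangleq\{v:u_v\le r\}$ contains $s$ but not $d$. Hence,
\begin{equation}\label{eq:coarea}
\bar C(\bu)\triangleq\sum_eC_e|u_{e^+}-u_{e^-}|_+=\int_0^1C(\Omega_r)\,\mathrm{d}r\ge C.
\end{equation}
A \emph{minimum cut} for $d$ is a set $\Omega$ with $s\in\Omega$, $d\notin\Omega$, and $C(\Omega)=C$. Let $\cD^*$ be the set of destinations that have one. For $d\in\cD^*$, let $\cK_d^*\triangleq\{\bu\in\cK_d:\bar C(\bu)=C\}$. By \eqref{eq:coarea}, this compact set consists of the vectors all of whose level sets are minimum cuts. With independent standard Brownian motions $B_e$, define
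\begin{equation}\label{eq:Z}
Z_d\triangleq\max_{\bu\in\cK_d^*}\ \sum_{e:\,u_{e^-}<u_{e^+}}\sqrt{V_e}\,\big(B_e(u_{e^+})-B_e(u_{e^-})\big),
\qquad z_d(\epsilon)\triangleq\inf\{z:\PP[Z_d>z]\le\epsilon\}.
\end{equation}

\begin{lemma}\label{lem:limit}
Assume \eqref{eq:assumption}, and let the pairs $(X_{e,i},Y_{e,i})$ be independent with laws $P_e\times W_e$. Then $(nC-F_d(n))/\sqrt n\Rightarrow Z_d$ jointly over $d\in\cD^*$. For $d\notin\cD^*$, the same quantity tends to $-\infty$ in probability. Moreover, for $d\in\cD^*$, $\epsilon\in(0,1)$, and $\delta>0$,
\begin{equation}\label{eq:quantile}
\PP[Z_d>z_d(\epsilon)+\delta]<\epsilon<\PP[Z_d>z_d(\epsilon)-\delta].
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $f^{(n)}_e(u)=(nuC_e-S_e(nu))/\sqrt n$ for $u\in\{0,1/n,\dots,1\}$, and interpolate linearly. Then
\begin{equation}\label{eq:penalized}
\frac{nC-F_d(n)}{\sqrt n}=\max_{\bu\in\cK_d:\ n\bu\in\mathbb{Z}^\cV}\Big\{\Gamma(f^{(n)},\bu)-\sqrt n\,\big(\bar C(\bu)-C\big)\Big\}.
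\end{equation}
By Donsker's theorem and Skorokhod's representation, we may assume that $f_e^{(n)}\to\sqrt{V_e}B_e$ uniformly. Then $\Gamma(f^{(n)},\cdot)$ converges uniformly to a continuous function on $\cK_d$. Let $d\in\cD^*$. Rounding a point of $\cK_d^*$ to the grid changes $\bar C$ by $\cO(1/n)$, so the limit inferior of \eqref{eq:penalized} is at least $Z_d$. It follows that the maximizers satisfy $\bar C(\bu)\to C$. Their limit points lie in $\cK_d^*$, so the limit superior is at most $Z_d$. If $d\notin\cD^*$, then $\bar C-C$ is bounded away from zero on $\cK_d$, and \eqref{eq:penalized} tends to $-\infty$.

The second inequality in \eqref{eq:quantile} follows from the definition of $z=z_d(\epsilon)$, as does $\PP[Z_d>z]\le\epsilon$. For the first, we may assume that $\PP[Z_d>z+\delta]>0$. The RV $Z_d$ is a continuous function on the connected space of continuous paths starting at zero. It takes a value above $z+\delta$ and a value at most $z$, so it takes a value in $(z,z+\delta)$. Wiener measure gives positive mass to every nonempty open set. Thus $\PP[z<Z_d<z+\delta]>0$, which proves the claim.
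\end{IEEEproof}

We adapt the notions of fixed-length feedback (FLF) and variable-length feedback (VLF) codes in \cite{PPV11,TYDPfull} to networks. The message $J$ is uniform on $\{1,\dots,M\}$. All nodes share a RV $U$ that is independent of $J$ and of the channel noise. The \emph{view} of node $v$ at time $t$ consists of $U$ and of the outputs in slots $1,\dots,t$ of all links that enter or leave $v$. The view of $s$ also contains $J$.

\begin{definition}
An $(n,M,\epsilon)$-FLF code consists of:
\begin{enumerate}
\item encoders that compute each $X_{e,i}$, $i\le n$, from the view of $e^-$ at time $i-1$;
\item for each $d\in\cD$, an estimate $\hat J_d$ computed from the view of $d$ at time $n$, with $\PP[\hat J_d\ne J]\le\epsilon$.
\end{enumerate}
The largest $M$ for which such a code exists is $\Mf(n,\epsilon)$.
\end{definition}

\begin{definition}
An $(\ell,M,\epsilon)$-VLF code consists of:
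\begin{enumerate}
\item encoders as above for all $i\ge1$;
\item for each $d\in\cD$, a stopping time $\tau_d$ of the view of $d$, where $\EE[\max_d\tau_d]\le\ell$;
\item for each $d\in\cD$, an estimate $\hat J_d$ computed from the view of $d$ at time $\tau_d$, with $\PP[\hat J_d\ne J]\le\epsilon$.
\end{enumerate}
The largest $M$ for which such a code exists is $\Mvf(\ell,\epsilon)$.
\end{definition}

A VLF transmission ends when the last destination has decided, and all nodes keep relaying until then. An FLF code is a VLF code with $\tau_d=n$. We place no restriction on $U$; by Carath\'eodory's theorem, $|\cD|+2$ values always suffice.

\section{Fixed-Length Feedback Codes}\label{sec:flf}
We first give nonasymptotic bounds, in a form that also covers VLF codes. We then derive the second-order term and evaluate it for line networks.

\subsection{Nonasymptotic bounds}\label{sec:nonasym}
The converse is a change-of-measure bound in the spirit of \cite{PPV10,TYDPfull}. The worst moving cut depends on the whole noise sequence, but there are only polynomially many moving cuts.

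\begin{theorem}\label{thm:conv}
For every code, every $d\in\cD$, every $n\ge0$, and every $\lambda>0$,
\begin{equation}\label{eq:conv}
\PP\big[\hat J_d=J,\ \tau_d=n,\ F_d(n)\le\log M-\lambda\big]\le(n+1)^{|\cV|-2}\,2^{-\lambda}.
\end{equation}
In particular, every $(n,M,\epsilon)$-FLF code satisfies $\epsilon\ge\PP[F_d(n)\le\log M-\lambda]-(n+1)^{|\cV|-2}2^{-\lambda}$.
\end{theorem}
\begin{IEEEproof}
Fix a moving cut $\bt$ and positive output distributions $Q_{e,i}$. We prove that
\begin{equation}\label{eq:onecut}
\PP\Bigg[\hat J_d=J,\ \tau_d=n,\ \sum_e\ \sum_{t_{e^-}<i\le t_{e^+}}\log\frac{W_e(Y_{e,i}|X_{e,i})}{Q_{e,i}(Y_{e,i})}\le\log M-\lambda\Bigg]\le2^{-\lambda}.
\end{equation}
The theorem then follows by taking $Q_{e,i}=Q_e$ and summing over the $(n+1)^{|\cV|-2}$ moving cuts.

Let $\mathbb{Q}$ be the law obtained by running the same code while drawing $Y_{e,i}$ independently from $Q_{e,i}$ whenever $e$ crosses the cut in slot $i$. Let $O_i$ consist of $U$ and all $Y_{e,j}$ with $j\le i$ and $j\le\max\{t_{e^-},t_{e^+}\}$. Consider an output $Y_{e,i}$ that belongs to $O_i$.
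\begin{itemize}
\item If $i>t_{e^-}$, then $e$ crosses the cut in slot $i$, and $Y_{e,i}\sim Q_{e,i}$ under $\mathbb{Q}$.
\item If $i\le t_{e^-}$, then $e^-\ne s$, and the view of $e^-$ at time $i-1$ is part of $O_{i-1}$. Hence $X_{e,i}$ is a function of $O_{i-1}$.
\end{itemize}
Under $\mathbb{Q}$, the law of $O_i$ given $J$ and the whole past therefore depends only on $O_{i-1}$. By induction, $O_n$ is independent of $J$. Since $t_d=n$, it contains the view of $d$ at time $n$, so $\mathbb{Q}[\hat J_d=J,\tau_d=n]\le1/M$. The double sum in \eqref{eq:onecut} is $\log(\mathrm{d}\PP/\mathrm{d}\mathbb{Q})$ for the first $n$ slots. On the event in \eqref{eq:onecut}, we thus have $\mathrm{d}\PP/\mathrm{d}\mathbb{Q}\le M2^{-\lambda}$, and \eqref{eq:onecut} follows.
\end{IEEEproof}

The achievability bound has two layers. The lower layer is a \emph{pipe} on each link. Before slot $t$, the pipe on link $e$ \emph{reads} data bits from node $e^-$ until it has read $A_e(t)$ bits in total. By the end of slot $t$, it has \emph{released} $D_e(t)$ bits to node $e^+$. Both counters are nondecreasing, are set by the pipe, and are zero for $t\le0$. The upper layer supplies the data. A node may compute a data bit from the bits released to it so far, from its own counters, from $J$ if it is the source, and from common randomness $H$ that is independent of the randomness used by the pipes.

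\begin{lemma}[Pipe lemma]\label{lem:pipe}
There are constants $c$ and $n_0$, depending only on the set of channel matrices and not on the graph, with the following property. For $n\ge n_0$ and $L=\lceil c\log n\rceil$, there are pipes, with counters bounded by $cn$, such that for every upper layer:
\begin{enumerate}
\item The pairs $(X_{e,i},Y_{e,i})$, $i\le n$, are independent with laws $P_e\times W_e$.
\item There is an event $\cG$ with $\PP[\cG]\ge1-|\cE|n^{-5}$ on which, for all $e$ and $0\le t\le n$, the released bits are the first $D_e(t)$ data bits, and
\begin{equation}\label{eq:pipe}
|A_e(t)-S_e(t)|\le L,\qquad A_e(t-L)\le D_e(t)\le A_e(t).
\end{equation}
\item Conditioning on $\cG$ and on the processes $(S_e,A_e,D_e)_{e\in\cE}$ does not change the law of $(J,H)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:pipe}.
\end{IEEEproof}

\begin{remark}
The pipe is built on posterior matching \cite{Horstein,SF11} with the random cyclic shifts of \cite{LiElGamal,SF16}. Feedback schemes for causally arriving bits were studied in \cite{Lalitha,GuoKostina}. What we need beyond these works is the pathwise guarantee \eqref{eq:pipe}: the pipe follows the realized information density with logarithmic total loss and logarithmic delay.
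\end{remark}

\begin{theorem}\label{thm:ach}
There is a constant $c$ such that the following holds for all sufficiently large $n$ and all $M$. There are encoders under which the pairs $(X_{e,i},Y_{e,i})$, $i\le n$, are independent with laws $P_e\times W_e$, and lists $\cL_d(t)\subseteq\{1,\dots,M\}$ computed from the view of $d$ at time $t$, such that with probability at least $1-n^{-2}$, for all $d\in\cD$ and $1\le t\le n$,
\begin{equation}\label{eq:ach}
J\in\cL_d(t),\qquad\text{and}\qquad \cL_d(t)=\{J\}\ \text{ whenever }\ F_d(t)\ge\log M+cn^{1/3}\log n.
\end{equation}
In particular, there is an $(n,M,\epsilon)$-FLF code with $\epsilon\le\max_d\PP[F_d(n)<\log M+cn^{1/3}\log n]+n^{-2}$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:ach}.
\end{IEEEproof}

\subsection{Asymptotic analysis}
In Theorem~\ref{thm:conv}, the law of $F_d(n)$ depends on the code, since the nodes may use feedback to steer the information densities. Under \eqref{eq:assumption}, such steering gains only $o(\sqrt n)$, and the two bounds match.

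\begin{theorem}\label{thm:flf}
For every network satisfying \eqref{eq:assumption} and every $\epsilon\in(0,1)$,
\begin{equation}\label{eq:flf}
\log\Mf(n,\epsilon)=nC-\sqrt n\,\max_{d\in\cD^*}z_d(\epsilon)+o(\sqrt n).
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:flf}.
\end{IEEEproof}

\begin{remark}
By \eqref{eq:flf}, serving all destinations costs no more than serving the worst one alone. The main conclusion of \cite{ACLY} thus remains true at second order. If one instead requires $\PP[\hat J_d\ne J\text{ for some }d]\le\epsilon$, the same proof gives \eqref{eq:flf} with the corresponding quantile of $\max_{d\in\cD^*}Z_d$.
\end{remark}

\begin{remark}
If $d$ has only one minimum cut $\Omega$, then $z_d(\epsilon)=\sqrt{V(\Omega)}\,\Phi^{-1}(1-\epsilon)$, where $V(\Omega)$ is the sum of $V_e$ over the links leaving $\Omega$. If two minimum cuts for $d$ differ in a link with $V_e>0$, then $Z_d$ dominates the maximum of two distinct centered Gaussian RVs. In that case $\EE[Z_d]>0$, and no choice of $V$ gives $z_d(\epsilon)=\sqrt V\,\Phi^{-1}(1-\epsilon)$ for all $\epsilon$.
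\end{remark}

\subsection{Line networks}
A \emph{line} of $K$ copies of a channel $W$ has nodes $0,\dots,K$, source $0$, destination $K$, and a link from $k-1$ to $k$ for each $k$. Let $W$ have capacity $C$ and dispersion $V$. The set $\cK_d^*$ then consists of the nondecreasing vectors, so that $Z_d=\sqrt V\Lambda_K$ with
\begin{equation}\label{eq:LPP}
\Lambda_K\triangleq\max_{0=u_0\le u_1\le\dots\le u_K=1}\ \sum_{k=1}^K\big(B_k(u_k)-B_k(u_{k-1})\big).
\end{equation}
Baryshnikov \cite{Baryshnikov} and Gravner, Tracy, and Widom \cite{GTW} proved that $\Lambda_K$ has the law of the largest eigenvalue of the $K\times K$ GUE. The normalization is the one in which the joint eigenvalue density is proportional to $\prod_{i<j}(x_i-x_j)^2\prod_i\phi(x_i)$. Define $q_K(\epsilon)$ by $\PP[\Lambda_K>q_K(\epsilon)]=\epsilon$. Theorem~\ref{thm:flf} then reads as follows.

\begin{corollary}
For a line of $K$ copies of a channel satisfying \eqref{eq:assumption}, and for every $\epsilon\in(0,1)$,
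\begin{equation}
\log\Mf(n,\epsilon)=nC-\sqrt{nV}\,q_K(\epsilon)+o(\sqrt n).
\end{equation}
\end{corollary}

For two hops, integrating the eigenvalue density gives
\begin{equation}
\PP[\Lambda_2\le z]=\Phi(z)^2-z\phi(z)\Phi(z)-\phi(z)^2 .
\end{equation}
Cuts that do not move would give only the first term. The usual cut-set argument is therefore loose at second order, even with one relay.

For symmetric channels, we can sharpen the remainder and make it uniform in $K$. The symmetry required below holds for the BSC and for the binary erasure channel.

\begin{theorem}\label{thm:line}
Suppose that $V>0$ and that the law of $\imath(x;Y)$ under $W(\cdot|x)$ does not depend on $x$. There are constants $c$ and $n_0$, depending only on $W$, such that for $n\ge n_0$, $1\le K\le n$, and $1/n<\epsilon<1-1/n$, the line of $K$ copies of $W$ satisfies
\begin{equation}\label{eq:line}
\sqrt{nV}\,q_K\Big(\epsilon+\frac1n\Big)-cK\log n\ \le\ nC-\log\Mf(n,\epsilon)\ \le\ \sqrt{nV}\,q_K\Big(\epsilon-\frac1n\Big)+cK\log n .
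\end{equation}
Consequently, let $\epsilon$ be fixed and $K\to\infty$. If $K=o(n/\log^2n)$, then $nC-\log\Mf(n,\epsilon)=(2+o(1))\sqrt{nVK}$. If $K=o(n^{3/7}/\log n)$, then
\begin{equation}\label{eq:TW}
\log\Mf(n,\epsilon)=nC-2\sqrt{nVK}-\frac{\sqrt{nV}}{K^{1/6}}\Big(F_{\mathrm{TW}}^{-1}(1-\epsilon)+o(1)\Big)
\end{equation}
where $F_{\mathrm{TW}}$ is the GUE Tracy--Widom distribution function.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:line}.
\end{IEEEproof}

On a long line, the leading term of the backoff depends on the number of hops and not on the error probability.

\section{Variable-Length Feedback Codes}\label{sec:vlf}
With a VLF code, destination $d$ can wait until its list $\cL_d(t)$ contains a single message. The quantile in Theorem~\ref{thm:flf} is then replaced by the mean
\begin{equation}
\mu\triangleq\EE\Big[\max_{d\in\cD^*}Z_d\Big].
\end{equation}
Each $Z_d$ dominates a centered Gaussian RV, so $\mu\ge0$.

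\begin{theorem}\label{thm:vlf}
For every network satisfying \eqref{eq:assumption} and every $\epsilon\in(0,1)$,
\begin{equation}\label{eq:vlf}
\log\Mvf(\ell,\epsilon)=\frac{\ell C}{1-\epsilon}-\mu\sqrt{\frac{\ell}{1-\epsilon}}+o(\sqrt\ell).
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:vlf}.
\end{IEEEproof}

\begin{corollary}\label{cor:zero}
The square-root term in \eqref{eq:vlf} vanishes if and only if the set of links with $V_e>0$ that leave $\Omega$ is the same for all minimum cuts $\Omega$ of all destinations in $\cD^*$.
\end{corollary}
\begin{IEEEproof}
Suppose that this set is always $\cE_0$, and let $\bu\in\cK_d^*$. A link in $\cE_0$ leaves every level set of $\bu$, so $u_{e^-}=0$ and $u_{e^+}=1$. Any other link with $V_e>0$ leaves no level set and contributes nothing to \eqref{eq:Z}. Hence $Z_d=\sum_{e\in\cE_0}\sqrt{V_e}B_e(1)$ for all $d\in\cD^*$, and $\mu=0$.

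Otherwise, two minimum cuts give centered Gaussian sums $G$ and $G'$ with $\mathrm{Var}[G-G']>0$. Then $\mu\ge\EE[\max\{G,G'\}]=\frac12\EE|G-G'|>0$.
\end{IEEEproof}

For two identical links in series, $\mu=\sqrt V\,\EE[\Lambda_2]=2\sqrt{V/\pi}$. The zero-dispersion property of \cite{PPV11} is thus lost after a single relay. For two identical links from the source to two destinations, $\mu=\sqrt{V/\pi}$. The latter network is a common-message broadcast channel with full feedback in which both component capacities equal $C$. It lies outside the assumptions of \cite{TYDPfull}, and it shows that the zero-dispersion theorem of that paper does not extend to all broadcast channels.

\section{Conclusion}\label{sec:concl}
In a network of independent DMCs with link feedback, the information that can be multicast is governed by the worst moving cut of the realized information densities. This yields the second-order term for every topology, for both fixed-length and variable-length codes. The answer depends on the channels only through their capacities and dispersions.

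Our results have three limitations. The converse bounds also hold without feedback, but the coding scheme needs it. Links that violate \eqref{eq:assumption} allow the variance to be controlled as in \cite{WSA}, and we have not determined their second-order term. Finally, the model excludes interference, as well as inputs that are shared by several links as in \cite{TYDPfull}.

\appendices

\section{Proof of Lemma~\ref{lem:pipe}}\label{app:pipe}
We first analyze one link whose transmitter knows an infinite sequence of fair bits in advance. We then make the scheme causal and allow arbitrary data. Until the last step, we omit the index $e$. Let $a$ be the maximum of $|\imath(x;y)|$ over the pairs with $W(y|x)>0$, and set $\lambda=\lceil8\log n\rceil$ and $k_{\max}=\lceil an\rceil+\lambda$.

\paragraph*{The ideal scheme}
Since $C>0$, there is an output $y_0$ such that $W(y_0|x)$ is not constant on the support of $P$. Let $\chi$ map $[0,1)$ to the input alphabet $\mathcal X$, taking the value $x$ on an interval of length $P(x)$. Order the intervals so that $f(u)\triangleq W(y_0|\chi(u))$ is nonincreasing, and extend $\chi$ and $f$ with period one. The Fourier coefficient $\hat f\triangleq\int_0^1f(u)\exp(2\pi\mathrm{i}u)\,\mathrm{d}u$ is nonzero, because its imaginary part is
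\begin{equation}
\int_0^{1/2}\big(f(u)-f(u+\tfrac12)\big)\sin(2\pi u)\,\mathrm{d}u>0 .
\end{equation}
Set $\beta\triangleq1-|\hat f|^2/2\in[1/2,1)$.

Let $\Theta,\omega_1,\omega_2,\dots$ be independent and uniform on $[0,1)$. The shifts $\omega_t$ are known at both ends of the link. Let $\nu_0$ be the uniform law on $[0,1)$, and define recursively
\begin{equation}\label{eq:pm}
x_t(\theta)\triangleq\chi\big(\nu_{t-1}([0,\theta])+\omega_t\big),\qquad X_t=x_t(\Theta),\qquad
\nu_t(\mathrm{d}\theta)\triangleq\frac{W(Y_t|x_t(\theta))}{Q(Y_t)}\,\nu_{t-1}(\mathrm{d}\theta).
\end{equation}
For every value of $\omega_t$, the map $x_t$ sends $\nu_{t-1}$ to $P$. Hence $\nu_t$ is a probability measure, and it is the posterior law of $\Theta$ given $(Y^t,\omega^t)$. Because $\omega_t$ is independent of the past, the pairs $(X_t,Y_t)$ are independent with law $P\times W$.

For $t\ge1$, set
\begin{equation}
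A(t)\triangleq\Big\lceil\max_{0\le i<t}S(i)\Big\rceil+\lambda .
\end{equation}
The transmitter knows this number before slot $t$, and $A(t)\le k_{\max}$ for $t\le n$. The receiver releases bit $k$ at the first time $t$ at which some dyadic interval of length $2^{-k}$ has $\nu_t$-mass at least $1-2^{-\lambda}$. The released value is the $k$th binary digit of the points in that interval. Bits are released in order, since a dyadic interval has at most the mass of its parent. The density of $\nu_t$ is at most $2^{an}$, so $D(t)\le k_{\max}$.

Let $I_k$ be the dyadic interval of length $2^{-k}$ that contains $\Theta$, and let $m_{k,t}\triangleq\nu_t(I_k)$. We now establish four properties, for $k\le k_{\max}$ and times at most $n$. By the union bound, each will fail with probability $\cO(n^22^{-\lambda})$.

\paragraph*{Property 1}
We have $|A(t)-S(t)|\le3\lambda$. Indeed, $\EE[2^{-\imath(X;Y)}]\le1$, so Markov's inequality gives $\PP[S(i)\ge S(t)+\lambda]\le2^{-\lambda}$ for $i<t$. Outside these events, $S(t)-a+\lambda\le A(t)\le S(t)+2\lambda+1$ for $t\ge1$.

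\paragraph*{Property 2}
If $A(t)\le k$, then $x_1,\dots,x_t$ are constant on $I_k$, and hence
\begin{equation}\label{eq:mass}
m_{k,t}=2^{S(t)-k}.
\end{equation}
To see this, let $\zeta_k$ be the first $i$ for which $x_i$ is not constant on $I_k$. By \eqref{eq:pm}, we have \eqref{eq:mass} for all $t<\zeta_k$. The map $\theta\mapsto\nu_{i-1}([0,\theta])$ sends $I_k$ to an interval of length $m_{k,i-1}$. After the shift by $\omega_i$, this interval meets a discontinuity of $\chi$ with probability at most $|\mathcal X|m_{k,i-1}$. Therefore,
\begin{equation}
\PP[\zeta_k=i,\ S(i-1)\le k-\lambda]\le|\mathcal X|2^{-\lambda}.
\end{equation}
If $A(t)\le k$, then $S(i-1)\le k-\lambda$ for all $1\le i\le t$. Outside the events just bounded, this implies $\zeta_k>t$.

\paragraph*{Property 3}
Every interval that triggers a release contains $\Theta$. Since $\nu_t$ is the posterior law, this fails with probability at most $2^{-\lambda}$ for each pair $(k,t)$.

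\paragraph*{Property 4}
Let $L_0\triangleq\lceil3\lambda/\log(1/\beta)\rceil$. If $m_{k,t}\ge2^{-3\lambda}$, then $m_{k,t+L_0}\ge1-2^{-\lambda}$. To prove this, let $R_t\triangleq\sqrt{(1-m_{k,t})/m_{k,t}}$. We claim that
\begin{equation}\label{eq:contract}
\EE\big[R_t\,\big|\,I_k,Y^{t-1},\omega^{t-1}\big]\le\beta R_{t-1}.
\end{equation}
Write $m=m_{k,t-1}$, which is positive almost surely. If $m=1$, both sides vanish. Otherwise, let $I$ be the image of $I_k$ under $\theta\mapsto\nu_{t-1}([0,\theta])$, which is an interval of length $m$, and define
\begin{equation}
p_\omega(y)\triangleq\frac1m\int_IW(y|\chi(u+\omega))\,\mathrm{d}u,\qquad
\bar p_\omega(y)\triangleq\frac1{1-m}\int_{[0,1)\setminus I}W(y|\chi(u+\omega))\,\mathrm{d}u .
\end{equation}
Given the conditioning in \eqref{eq:contract} and $\omega_t=\omega$, the output $Y_t$ has law $p_\omega$, and $R_t^2=R_{t-1}^2\,\bar p_\omega(Y_t)/p_\omega(Y_t)$. Put $\Delta(\omega)\triangleq p_\omega(y_0)-\bar p_\omega(y_0)$. The total variation distance between $p_\omega$ and $\bar p_\omega$ is at least $|\Delta(\omega)|$. Hence, the conditional mean of $R_t/R_{t-1}$ is
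\begin{equation}\label{eq:bhat}
\sum_y\sqrt{p_\omega(y)\bar p_\omega(y)}\le\sqrt{1-\Delta(\omega)^2}\le1-\frac{\Delta(\omega)^2}{2}.
\end{equation}
The function $\Delta$ is the cyclic correlation of $f$ with the function equal to $1/m$ on $I$ and to $-1/(1-m)$ elsewhere. Its first Fourier coefficient therefore has modulus
\begin{equation}
|\hat f|\,\frac{\sin(\pi m)}{\pi m(1-m)}\ge|\hat f|.
\end{equation}
Thus $\int_0^1\Delta(\omega)^2\mathrm{d}\omega\ge|\hat f|^2$, and averaging \eqref{eq:bhat} over $\omega$ proves \eqref{eq:contract}. By Markov's inequality,
\begin{equation}
\PP\big[R_t\le2^{3\lambda/2},\ R_{t+L_0}>2^{-\lambda/2}\big]\le2^{2\lambda}\beta^{L_0}\le2^{-\lambda}
\end{equation}
which gives Property~4.

For large $n$, all four properties hold with probability at least $1-n^{-5}$. Assume that they do. By Property~3, the released bits are the binary digits of $\Theta$. Let $t\ge1$ and $k=A(t)$. By Property~2, $m_{k,i}\le2^{a-\lambda}<1/2$ for all $i\le t$. Bit $k$ is therefore not released by time $t$, so $D(t)\le A(t)$. By Properties~1 and~2, $m_{k,t}\ge2^{-3\lambda}$. Property~4 then gives $D(t+L_0)\ge A(t)$ if $t+L_0\le n$. Hence \eqref{eq:pipe} holds for every $L\ge\max\{3\lambda,L_0\}$.

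\paragraph*{Causal operation}
In slot $t$, let the transmitter replace $\Theta$ by the left endpoint of $I_{A(t)}$. It then needs only the first $A(t)$ digits. When Property~2 holds for the ideal scheme, induction on $t$ shows that the two schemes have identical runs under the same channel noise.

\paragraph*{Arbitrary data}
For each link, the common randomness also contains independent fair \emph{mask} bits. The transmitter forms the $k$th digit of $\Theta_e$ by adding the $k$th mask bit to the $k$th data bit modulo $2$, and the receiver removes the mask from each released digit. Digits that are never read are set equal to their mask bits. This defines the pipes. Part~1 of the lemma holds because each input uses a fresh uniform shift.

To prove parts~2 and~3, represent the channel noise by independent RVs, one per link and slot. Consider an auxiliary system that differs in one respect. When a pipe releases bit $k$, the upper layer receives the true $k$th data bit if it has been read, and zero otherwise. In this system, the masks affect the run only through the digits of the $\Theta_e$.

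Fix $J$, $H$, the shifts, and the noise. From the first $k_{\max}$ digits of each $\Theta_e$, one can simulate the auxiliary system, find all data bits, and recover the corresponding mask bits. The map from these mask bits to these digits is thus injective, and hence bijective. It follows that, in the auxiliary system, the $\Theta_e$ are independent, uniform, and independent of $J$, $H$, the shifts, and the noise.

Let $\cG$ be the event that the ideal schemes driven by these $\Theta_e$ satisfy Properties~1--4 on every link. Then $\PP[\cG]\ge1-|\cE|n^{-5}$. The event $\cG$ and the processes $(S_e,A_e,D_e)$ of the auxiliary system are functions of the $\Theta_e$, the shifts, and the noise. They are therefore jointly independent of $(J,H)$. On $\cG$, every released digit is correct and has already been read. By induction on the slots, the actual system then coincides with the auxiliary one. This proves parts~2 and~3.

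\section{Proof of Theorem~\ref{thm:ach}}\label{app:ach}
We run a random network code over the pipes of Lemma~\ref{lem:pipe}. As in \cite{ACLY,ADT}, the error analysis classifies a wrong message by the nodes that can distinguish it from the true one. Here we also track when each node becomes able to do so, and we account for the unknown speeds of the pipes.

Set $T=\lceil n^{2/3}\rceil$ and $w=\lceil n^{1/3}\log n\rceil$. By Hoeffding's inequality, with probability at least $1-n^{-5}$ for large $n$,
\begin{equation}
|S_e(i)-S_e(i')-C_e(i-i')|\le n^{1/3}(\log n)^{2/3}
\end{equation}
for all $e$ and all $i,i'\le n$ with $|i-i'|\le T$. Let $\cG'$ be the intersection of this event with $\cG$. By \eqref{eq:pipe}, both $A_e$ and $D_e$ are within $\cO(\log n)$ of $S_e$ on $\cG'$. Hence, on $\cG'$ and uniformly over $|i-i'|\le T$,
\begin{equation}\label{eq:linear}
A_e(i)-A_e(i')=C_e(i-i')+o(w),\qquad D_e(i)-D_e(i')=C_e(i-i')+o(w).
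\end{equation}

\paragraph*{Encoding}
We call the $k$th data bit on link $e$ \emph{bit $(e,k)$}. Let $H=(h_{e,k})$ be a family of independent, uniformly random Boolean functions. If $e^-=s$, bit $(e,k)$ is $h_{e,k}(J)$. Otherwise, suppose that it is read for slot $i$, that is, $A_e(i-1)<k\le A_e(i)$. Let $i_0$ be the largest multiple of $T$ smaller than $i$. For each link $e'$ entering $e^-$, define
\begin{equation}\label{eq:prefix}
p(e',e,k)\triangleq\bigg|\Big\lfloor D_{e'}(i_0)+\frac{C_{e'}}{C_e}\big(k-A_e(i_0)\big)\Big\rfloor-w\bigg|_+ .
\end{equation}
The argument of $h_{e,k}$ is the tuple of strings that contains, for each such $e'$, the first $p(e',e,k)$ bits released on $e'$. Bit $(e,k)$ is the value of $h_{e,k}$ at this argument, or zero if some required bit has not been released. On $\cG'$, \eqref{eq:linear} gives $(k-A_e(i_0))/C_e=i-i_0+o(w)$, and therefore
\begin{equation}\label{eq:fresh}
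D_{e'}(i-1)-2w\le p(e',e,k)\le D_{e'}(i-1).
\end{equation}
In particular, the required bits are always available on $\cG'$.

\paragraph*{Decoding}
The \emph{schedule} up to time $t$ records all counters $A_e,D_e$ at time $t$ and at the multiples of $T$ smaller than $t$. It determines which bits have been read. It also determines their prefix lengths \eqref{eq:prefix}, because $i_0$ is the largest recorded multiple of $T$ with $A_e(i_0)<k$.

A \emph{candidate} is any array of this format whose entries are integers, start at zero, are nondecreasing in time, and obey the bound $cn$ of Lemma~\ref{lem:pipe}. There are at most $(cn+1)^{2|\cE|(n/T+2)}=2^{\cO(w)}$ candidates. A candidate $\sigma$ is \emph{valid} if the bits that it declares read can be ordered so that the argument of each bit involves only earlier bits. A valid $\sigma$ and a message $j$ determine values $b_{e,k}(j,\sigma)$ for these bits.

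Let $\cL_d(t)$ be the set of messages $j$ for which some valid $\sigma$ reproduces all bits released to $d$ by time $t$. On $\cG'$, the true schedule is valid and reproduces these bits with $j=J$. Hence $J\in\cL_d(t)$.

\paragraph*{Error analysis}
Condition on $\cG'$, on the processes $(S_e,A_e,D_e)$, and on $J$. By part~3 of Lemma~\ref{lem:pipe}, the functions $h_{e,k}$ remain independent and uniform. Fix $d$, $t$, a message $j\ne J$, and a valid $\sigma$. Call the true bit $(e,k)$ \emph{matched} if $b_{e,k}(j,\sigma)$ is defined and equal to it.

Let $w'=\lceil4w/\min_eC_e\rceil$, which is smaller than $T$ for large $n$. For a moving cut $\bt$ with horizon $t$, define the set
\begin{equation}
\mathcal B(\bt)\triangleq\big\{(e,k):\ t_{e^-}+w'<t_{e^+},\ \ A_e(t_{e^-}+w')<k\le D_e(t_{e^+})\big\}
\end{equation}
which is deterministic under our conditioning. The increments of $S_e$ are bounded and the counters are within $\cO(\log n)$ of $S_e$. Thus,
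\begin{equation}\label{eq:Bsize}
|\mathcal B(\bt)|\ge\Gamma(S,\bt)-\cO(w)\ge F_d(t)-\cO(w).
\end{equation}
Let $\mathcal C(\bt)$ be the event that, for every $(e,k)\in\mathcal B(\bt)$, the function $h_{e,k}$ is evaluated in the run defined by $(j,\sigma)$ at an argument different from the true one, and returns the true value.

To bound its probability, first reveal the true run, which evaluates each $h_{e,k}$ at most once. Then reveal the run of $(j,\sigma)$ in a valid order. Whenever the argument differs from the true one, the value is a fair bit independent of everything revealed before. Hence,
\begin{equation}\label{eq:collision}
\PP[\mathcal C(\bt)]\le2^{-|\mathcal B(\bt)|}.
\end{equation}

We claim that if $(j,\sigma)$ reproduces the bits released to $d$, then $\mathcal C(\bt)$ occurs for some $\bt$. Set $t_s=0$. For $v\ne s$, let $t_v$ be the largest $i\in\{0,\dots,t\}$ such that all bits released to $v$ by time $i$ are matched. Then $t_d=t$, so $\bt$ is a moving cut. Let $(e,k)\in\mathcal B(\bt)$. This bit is matched, because $k\le D_e(t_{e^+})$. It remains to show that its two arguments differ.

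If $e^-=s$, they are $J$ and $j$. Otherwise, $t_{e^-}<t$, so some link $e'$ entering $e^-$ has an unmatched bit among its first $D_{e'}(t_{e^-}+1)$ bits. Bit $(e,k)$ is read for a slot $i>t_{e^-}+w'$. By \eqref{eq:fresh} and \eqref{eq:linear},
\begin{equation}
p(e',e,k)\ge D_{e'}(t_{e^-}+w')-2w\ge D_{e'}(t_{e^-}+1).
\end{equation}
The true argument thus contains an unmatched bit. It cannot equal a tuple of prefixes from the run of $(j,\sigma)$, which proves the claim.

By \eqref{eq:Bsize}, \eqref{eq:collision}, and the union bound over $j$, $\sigma$, and $\bt$, the conditional probability that $\cL_d(t)\ne\{J\}$ is at most $M2^{-F_d(t)+\cO(w)}$. If $c$ in \eqref{eq:ach} is large enough, this is at most $n^{-5}$ for every pair $(d,t)$ that satisfies the condition in \eqref{eq:ach}. Summing over these pairs and adding the probability of the complement of $\cG'$ completes the proof.

\section{Proof of Theorem~\ref{thm:flf}}\label{app:flf}
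\paragraph*{Achievability}
Let $z=\max_{d\in\cD^*}z_d(\epsilon)$, fix $\delta>0$, and take $M=\lfloor2^{nC-\sqrt n(z+2\delta)}\rfloor$ in Theorem~\ref{thm:ach}. By Lemma~\ref{lem:limit}, the error probability at $d\notin\cD^*$ tends to zero. At $d\in\cD^*$, its limit superior is at most $\PP[Z_d>z+\delta]$, which is smaller than $\epsilon$ by \eqref{eq:quantile}. Since $\delta$ is arbitrary, \eqref{eq:flf} is achievable.

\paragraph*{Converse}
The following lemma is also used for VLF codes. Its proof shows that a node cannot change the variance on a bottleneck link without lowering the mean information density or distorting the output statistics, and that either one prevents decoding. For the corresponding converse on a single link, see \cite{WSA}.

\begin{lemma}\label{lem:anycode}
Assume \eqref{eq:assumption}, and consider any sequence of codes with $N\triangleq(\log M)/C\to\infty$. On an enlarged probability space, there are RVs $Z_d^{(N)}$, $d\in\cD^*$, and events $\cG_N$ with $\PP[\cG_N]=1-\cO(N^{-2})$ such that:
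\begin{enumerate}
\item On $\cG_N\cap\{\hat J_d=J\}$, for large $N$, we have $\tau_d\ge N/2$ and
\begin{equation}\label{eq:taulower}
C\tau_d\ge CN+\sqrt N\,Z_d^{(N)}-\cO(N^{1/3}).
\end{equation}
\item The second moments of $Z_d^{(N)}$ are bounded.
\item Let $\cA_N$ be events determined by $U$, $J$, and the first $\lfloor N^{2/3}\rfloor$ slots, with $\liminf\PP[\cA_N]>0$. Conditionally on $\cA_N$, we have $(Z_d^{(N)})_{d\in\cD^*}\Rightarrow(Z_d)_{d\in\cD^*}$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Write
\begin{equation}\label{eq:doob}
S_e(t)=C_et-G_e(t)-\Xi_e(t),\qquad G_e(t)\triangleq\sum_{i\le t}g_e(X_{e,i}).
\end{equation}
The process $G_e$ is nondecreasing. The process $\Xi_e$ is a martingale with respect to the history of the whole network, including $U$ and $J$. Its increments are bounded and have conditional variances $v_e(X_{e,i})$.

Let $\rho_e$ be the first $t$ with $|\sum_{i\le t}(v_e(X_{e,i})-V_e)|>N^{5/6}$. Let $\tilde\Xi_e$ agree with $\Xi_e$ up to time $\rho_e$ and continue with independent, equiprobable steps $\pm\sqrt{V_e}$. Define
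\begin{equation}
Z_d^{(N)}\triangleq\frac1{\sqrt N}\max_{\bu\in\cK_d^*}\Gamma(\tilde\Xi,\lfloor N\bu\rfloor).
\end{equation}
Part~2 follows from Doob's maximal inequality.

The predictable quadratic variation of $\tilde\Xi_e$ at time $t$ is $V_et+\cO(N^{5/6})$. The predictable covariations vanish, because the links are conditionally independent. Both facts remain true for the increments after time $\lfloor N^{2/3}\rfloor$ when we condition on $\cA_N$. Up to that time, the martingales are $o(\sqrt N)$ in probability by Doob's inequality. We now use the martingale functional central limit theorem \cite[Ch.~7, Th.~1.4]{EK}: vector martingales whose jumps tend to zero uniformly, and whose predictable covariation matrices at each time $u$ tend to $u\Sigma$, converge to a Brownian motion with covariance $\Sigma$. Conditionally on $\cA_N$, the processes $\tilde\Xi_e(\lfloor Nu\rfloor)/\sqrt N$ thus converge jointly to $\sqrt{V_e}B_e(u)$. The maximum in \eqref{eq:Z} is continuous in the uniform norm, so part~3 follows.

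To prepare for part~1, consider for each sign the linear program of maximizing $\pm\sum_xP(x)(v_e(x)-V_e)$ subject to $P\ge0$, $PW_e=Q_e$, and $\sum_xP(x)g_e(x)\le0$. Its feasible points are the CAIDs, so its value is zero by \eqref{eq:assumption}. By linear programming duality, there are functions $\psi_e^\pm$ and a constant $\kappa\ge0$ with
\begin{equation}\label{eq:dual}
\sum_yQ_e(y)\psi_e^\pm(y)=0,\qquad
\pm\big(v_e(x)-V_e\big)\le\sum_yW_e(y|x)\psi_e^\pm(y)+\kappa g_e(x)\quad\text{for all }x.
\end{equation}
Set $\gamma=N^{3/5}$, $\xi=N^{-1/5}$, and $\lambda=N^{1/4}$. For large $N$, the functions $Q_e(1+\xi\psi_e^\pm)$ are positive probability distributions. Let $\cG_N$ be the event that the following hold for all times and horizons up to $2N$.
\begin{itemize}
\item[(a)] The martingales $\Xi_e(t)$, $\tilde\Xi_e(t)$, and $\sum_{i\le t}\big(\psi_e^\pm(Y_{e,i})-\sum_yW_e(y|X_{e,i})\psi_e^\pm(y)\big)$ are at most $N^{0.55}$ in absolute value.
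\item[(b)] If $|t-t'|\le2\gamma$, then $|\tilde\Xi_e(t)-\tilde\Xi_e(t')|\le N^{1/3}$.
\item[(c)] The event in \eqref{eq:onecut} does not occur for any destination and any moving cut. This is required for the choice $Q_{e,i}=Q_e$, and for each choice obtained from it by using $Q_e(1+\xi\psi_e^\pm)$ on one link $e$ in the slots $i\le t$, for some sign and some $t$.
\end{itemize}
There are polynomially many conditions. By the Azuma--Hoeffding inequality and \eqref{eq:onecut}, each fails with probability at most $2\exp(-cN^{1/15})$. Hence $\PP[\cG_N]=1-\cO(N^{-2})$.

Assume now that $\cG_N$ occurs and that $\hat J_d=J$. By (a), $\sqrt N Z_d^{(N)}=\cO(N^{0.55})$, so part~1 is immediate if $\tau_d>N+\gamma$. Suppose that $\tau_d\le N+\gamma$. Let $\Omega$ be a minimum cut for $d$, and let $e$ leave $\Omega$. Apply (c) to the moving cut with $t_v=0$ on $\Omega$ and $t_v=\tau_d$ elsewhere. Together with \eqref{eq:doob} and (a), this gives, for all $0\le t\le\tau_d$,
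\begin{equation}\label{eq:tilt}
G_e(\tau_d)+\sum_{i\le t}\log\big(1+\xi\psi_e^\pm(Y_{e,i})\big)\le C(\tau_d-N)+\cO(N^{0.55}).
\end{equation}
Taking $t=0$ shows that $\tau_d\ge N-\gamma$ and $G_e(\tau_d)=\cO(\gamma)$. Since $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$, \eqref{eq:tilt} also gives
\begin{equation}
\sum_{i\le t}\psi_e^\pm(Y_{e,i})\le\cO(\gamma/\xi+N\xi)=\cO(N^{4/5}).
\end{equation}
Summing \eqref{eq:dual} over the slots and using (a), we obtain $|\sum_{i\le t}(v_e(X_{e,i})-V_e)|=\cO(N^{4/5})$ for all $t\le\tau_d$. For large $N$, this means that $\rho_e>\tau_d$. Thus $\tilde\Xi_e=\Xi_e$ up to time $\tau_d$ on every link that leaves a minimum cut for $d$.

Finally, take any $\bu\in\cK_d^*$ and let $\bt=\lfloor\tau_d\bu\rfloor$. A link that crosses $\bt$ has $u_{e^-}<u_{e^+}$. It therefore leaves a level set of $\bu$, which is a minimum cut. By (c), \eqref{eq:doob}, and $\bar C(\bu)=C$,
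\begin{equation}
CN-\lambda<\Gamma(S,\bt)\le C\tau_d+\cO(1)-\Gamma(\tilde\Xi,\bt)\le C\tau_d-\Gamma(\tilde\Xi,\lfloor N\bu\rfloor)+\cO(N^{1/3}).
\end{equation}
The last step uses (b) and $|\tau_d-N|\le\gamma$. Choosing the best $\bu$ proves \eqref{eq:taulower}.
\end{IEEEproof}

Consider now any sequence of $(n,M,\epsilon)$-FLF codes with $\log M\ge nC-\cO(\sqrt n)$, and fix $d\in\cD^*$. By part~1 of Lemma~\ref{lem:anycode} with $\tau_d=n$,
\begin{equation}
1-\epsilon-o(1)\le\PP\bigg[Z_d^{(N)}\le\frac{nC-\log M}{\sqrt N}+\cO(N^{-1/6})\bigg].
\end{equation}
Part~3, applied to the sure event, and \eqref{eq:quantile} give $\limsup\PP[Z_d^{(N)}\le z_d(\epsilon)-\delta]<1-\epsilon$ for every $\delta>0$. Therefore,
\begin{equation}
nC-\log M\ge\sqrt N\big(z_d(\epsilon)-o(1)\big).
\end{equation}
This forces $N/n\to1$, and maximizing over $d\in\cD^*$ proves the converse.

\section{Proof of Theorem~\ref{thm:line}}\label{app:line}
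In this appendix, all constants depend only on $W$. Number the links $1,\dots,K$, and define
\begin{equation}\label{eq:recursion}
\Psi_1(t)\triangleq S_1(t),\qquad\Psi_k(t)\triangleq\min_{0\le i\le t}\big\{\Psi_{k-1}(i)+S_k(t)-S_k(i)\big\}.
\end{equation}
Then $\Psi_K(n)$ is the minimum of $\Gamma(S,\bt)$ over the nondecreasing moving cuts. In particular, $F_d(n)\le\Psi_K(n)$.

By the symmetry assumption, under every code the $S_k$ are independent random walks whose steps are bounded, with mean $C$ and variance $V$. We approximate them by Brownian motions, as is done for last-passage percolation in \cite{BM}. The Koml\'os--Major--Tusn\'ady theorem \cite{KMT} provides independent standard Brownian motions $B_k$ and a constant $c$ with
\begin{equation}
\PP\Big[\max_{t\in\{0,\dots,n\}}\big|Ct-S_k(t)-\sqrt VB_k(t)\big|>c\log n\Big]\le n^{-5}.
\end{equation}
For large $n$, with probability at least $1-n^{-5}$, the oscillation of $B_k$ on each interval $[t-1,t]$, $t\in\{1,\dots,n\}$, is at most $\log n$. By Brownian scaling and $K\le n$, there is thus a copy of $\Lambda_K$ such that
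\begin{equation}\label{eq:kmt}
\PP\Big[\big|nC-\Psi_K(n)-\sqrt{nV}\Lambda_K\big|>cK\log n\Big]\le n^{-3}.
\end{equation}

\paragraph*{Converse}
Apply Theorem~\ref{thm:conv} with $\lambda=(K+2)\log(n+1)$. Together with \eqref{eq:kmt}, it gives
\begin{equation}
\PP\big[\sqrt{nV}\Lambda_K\ge nC-\log M+c'K\log n\big]\le\epsilon+2n^{-3}\le\epsilon+1/n .
\end{equation}
This is the first inequality in \eqref{eq:line}.

\paragraph*{Achievability}
We use the pipes of Lemma~\ref{lem:pipe} with plain forwarding. Divide each bit stream into packets of $p=\lceil2\log n\rceil$ bits. The all-zero packet is a \emph{filler}. The message consists of $r$ nonzero packets, so $M=(2^p-1)^r$. Whenever a pipe reads the first bit of a packet, the sending node selects the oldest message packet that it holds in full and has not yet sent. If there is none, it selects a filler. Receiving nodes discard fillers.

Let $\Pi_k(t)$ be $p$ times the number of message packets that node $k$ has received in full by time $t$, and let $\Pi_0(t)=rp$. We show by induction on $k$ that, on $\cG$,
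\begin{equation}\label{eq:fifo}
\Pi_k(t)\ge\min\{rp,\ \Psi_k(t)-ck\log n\}.
\end{equation}
Consider the packets released in full on link $k$ by time $t$. If none is a filler, then
\begin{equation}
\Pi_k(t)\ge D_k(t)-p\ge S_k(t)-c\log n\ge\Psi_k(t)-c\log n .
\end{equation}
Otherwise, suppose that the last filler among them was selected for slot $i+1\le t$. All message packets held by node $k-1$ at time $i$ precede this filler, and the filler ends at or before position $A_k(i+1)+p$. The later packets are message packets. By \eqref{eq:pipe},
\begin{equation}
\Pi_k(t)\ge\Pi_{k-1}(i)+|D_k(t)-A_k(i+1)-2p|_+\ge\Pi_{k-1}(i)+|S_k(t)-S_k(i)-c\log n|_+ .
\end{equation}
For $k=1$, this is at least $rp$. For $k>1$, the induction hypothesis and \eqref{eq:recursion} give \eqref{eq:fifo}.

Let $r$ be the largest integer with $rp\le nC-\sqrt{nV}q_K(\epsilon-1/n)-c'K\log n$. If $r\le0$, the second inequality in \eqref{eq:line} is trivial for a large enough constant. Otherwise, for $c'$ large enough, \eqref{eq:kmt} and \eqref{eq:fifo} show that the error probability is at most $\epsilon-1/n+n^{-3}+Kn^{-5}\le\epsilon$. Since $\Lambda_K\ge B_1(1)$, we have $q_K(\epsilon-1/n)\ge\Phi^{-1}(1/n)$, so that $r=\cO(n)$. Hence $\log M\ge rp-1$ for large $n$, which proves \eqref{eq:line}.

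\paragraph*{Long lines}
By \cite{TW}, $K^{1/6}(\Lambda_K-2\sqrt K)$ converges in distribution to $F_{\mathrm{TW}}$, which is continuous and strictly increasing. Hence,
\begin{equation}
q_K(\epsilon\pm1/n)=2\sqrt K+K^{-1/6}\big(F_{\mathrm{TW}}^{-1}(1-\epsilon)+o(1)\big).
\end{equation}
The remainder $K\log n$ in \eqref{eq:line} is $o(\sqrt{nK})$ if $K=o(n/\log^2n)$, and it is $o(\sqrt nK^{-1/6})$ if $K=o(n^{3/7}/\log n)$. This proves the last two claims.

\section{Proof of Theorem~\ref{thm:vlf}}\label{app:vlf}
Write $N=(\log M)/C$, $\tau=\max_{d\in\cD}\tau_d$, and $Z=\max_{d\in\cD^*}Z_d$.

\paragraph*{Achievability}
Apply Theorem~\ref{thm:ach} with $n=\lceil2N\rceil$. Destination $d$ stops at the first $t\le n$ with $|\cL_d(t)|=1$ and outputs the listed message. If there is no such $t$, it stops at time $n$. Let $\tau^*$ be the first $t\le n$ with
\begin{equation}\label{eq:threshold}
\min_{d\in\cD}F_d(t)\ge CN+cn^{1/3}\log n
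\end{equation}
where $c$ is the constant in \eqref{eq:ach}, and let $\tau^*=n$ if there is none. When \eqref{eq:ach} holds, $\tau\le\tau^*$. Thus $\EE[\tau]\le\EE[\tau^*]+1/n$. By \eqref{eq:coarea},
\begin{equation}\label{eq:crude}
\min_{d\in\cD}F_d(t)\ge Ct-2\sum_e\max_{i\le n}|S_e(i)-C_ei|.
\end{equation}
By \eqref{eq:crude} and the maximal form of Hoeffding's inequality, \eqref{eq:threshold} fails at $t=n$ with exponentially small probability. The error probability at each destination is therefore at most some $\epsilon_N=\cO(N^{-2})$.

For real $x$, let $\pi_N(x)\triangleq\PP[\tau^*>N+x\sqrt N/C]$. Applying Lemma~\ref{lem:limit} at time $\lfloor N+x\sqrt N/C\rfloor$ gives $\limsup_N\pi_N(x)\le\PP[Z\ge x]$. Also, \eqref{eq:crude} and Hoeffding's inequality give $\pi_N(x)\le c\exp(-c'x^2)$ for all $x\ge1$ and all large $N$. For every $x_0>0$, the reverse Fatou lemma now yields
\begin{equation}
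\limsup_{N\to\infty}\frac{C(\EE[\tau^*]-N)}{\sqrt N}\le-x_0+\limsup_{N\to\infty}\int_{-x_0}^\infty\pi_N(x)\,\mathrm{d}x\le\EE[\max\{Z,-x_0\}].
\end{equation}
Letting $x_0\to\infty$, we obtain $\EE[\tau]\le N+\mu\sqrt N/C+o(\sqrt N)$.

As in \cite{PPV11}, we finally use the common randomness to make all destinations stop at time zero with probability $\epsilon-\epsilon_N$. The resulting code has error probability at most $\epsilon$ and average blocklength at most
\begin{equation}\label{eq:length}
(1-\epsilon)\Big(N+\frac{\mu\sqrt N}{C}\Big)+o(\sqrt N).
\end{equation}
Solving for $\log M=CN$ shows that \eqref{eq:vlf} is achievable.

\paragraph*{Converse}
Consider any sequence of $(\ell,M,\epsilon)$-VLF codes, $\ell\to\infty$, that are at least as large as the codes just constructed. Then $N\to\infty$ and
\begin{equation}\label{eq:apriori}
\ell\le(1-\epsilon)N+\cO(\sqrt N).
\end{equation}
We first show that such a code must decide very early whether to give up. Apply Lemma~\ref{lem:anycode}, and define
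\begin{equation}
\cS_d\triangleq\cG_N\cap\{\hat J_d=J\},\qquad\cS\triangleq\bigcap_{d\in\cD^*}\cS_d,\qquad\cA_N\triangleq\{\tau>N^{2/3}\}.
\end{equation}
For $d\in\cD^*$ and large $N$, we have $\cS_d\subseteq\cA_N$ and $\PP[\cS_d]\ge1-\epsilon-\cO(N^{-2})$. By parts~1 and~2 of the lemma,
\begin{equation}
\ell\ge\EE[\tau\mathbf 1_{\cS_d}]+N^{2/3}\,\PP[\cA_N\setminus\cS_d]\ge(1-\epsilon)N-\cO(\sqrt N)+N^{2/3}\,\PP[\cA_N\setminus\cS_d].
\end{equation}
Comparison with \eqref{eq:apriori} gives $\PP[\cA_N\setminus\cS_d]=\cO(N^{-1/6})$. Hence $\PP[\cA_N\setminus\cS]\to0$.

Let $Z^{(N)}=\max_{d\in\cD^*}Z_d^{(N)}$, and fix $d_0\in\cD^*$. On $\cS$, we use \eqref{eq:taulower} for all $d\in\cD^*$. On $\cS_{d_0}\setminus\cS$, we use it for $d_0$ only. This gives
\begin{align}
\ell&\ge N\,\PP[\cS_{d_0}]+\frac{\sqrt N}{C}\Big(\EE\big[Z^{(N)}\mathbf 1_{\cS}\big]+\EE\big[Z_{d_0}^{(N)}\mathbf 1_{\cS_{d_0}\setminus\cS}\big]\Big)-\cO(N^{1/3})\nonumber\\
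&\ge(1-\epsilon)N+\frac{\sqrt N}{C}\,\PP[\cA_N]\,\EE\big[Z^{(N)}\,\big|\,\cA_N\big]-o(\sqrt N).
\end{align}
The second step follows from the Cauchy--Schwarz inequality, part~2, and $\PP[\cA_N\setminus\cS]\to0$.

The event $\cA_N$ is determined by $U$ and the first $\lfloor N^{2/3}\rfloor$ slots, and its probability is at least $1-\epsilon-o(1)$. Part~3 of the lemma, together with the uniform integrability given by part~2, yields $\EE[Z^{(N)}|\cA_N]\to\mu$. Since $\mu\ge0$, we conclude that $\ell$ is at least an expression of the form \eqref{eq:length}. Solving for $\log M=CN$ completes the proof.

\begin{thebibliography}{99}
\bibitem{ACLY} R.~Ahlswede, N.~Cai, S.-Y.~R. Li, and R.~W. Yeung, ``Network information flow,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, no.~4, 2000.
\bibitem{SYC} L.~Song, R.~W. Yeung, and N.~Cai, ``A separation theorem for single-source network coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~5, 2006.
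\bibitem{Strassen} V.~Strassen, ``Asymptotische Absch\"atzungen in Shannons Informationstheorie,'' in \emph{Trans. Third Prague Conf. Inf. Theory}, 1962, pp.~689--723.
\bibitem{PPV10} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5, 2010.
\bibitem{WSA} A.~B. Wagner, N.~V. Shende, and Y.~Altu\u{g}, ``A new method for employing feedback to improve coding performance,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~11, 2020.
\bibitem{PPV11} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Feedback in the non-asymptotic regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~8, 2011.
\bibitem{Yavas} R.~C. Yavas, ``A tight second-order converse bound for variable-length feedback codes,'' arXiv:2609.11368, 2026.
\bibitem{TYDPfull} K.~F. Trillingsgaard, W.~Yang, G.~Durisi, and P.~Popovski, ``Common-message broadcast channels with feedback in the nonasymptotic regime: Full feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~12, 2018; arXiv:1706.07731.
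\bibitem{TYDPstop} K.~F. Trillingsgaard, W.~Yang, G.~Durisi, and P.~Popovski, ``Common-message broadcast channels with feedback in the nonasymptotic regime: Stop feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~12, 2018; arXiv:1607.03519.
\bibitem{TanKosut} V.~Y.~F. Tan and O.~Kosut, ``On the dispersions of three network information theory problems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~2, 2014.
\bibitem{Kosut} O.~Kosut, ``A second-order converse bound for the multiple-access channel via wringing dependence,'' arXiv:2007.15664, 2020.
\bibitem{TanBC} V.~Y.~F. Tan, ``Second-order asymptotics for the scalar Gaussian broadcast channel,'' arXiv:2611.01583, 2026.
\bibitem{FongTanSC} S.~L. Fong and V.~Y.~F. Tan, ``Strong converse theorems for classes of multimessage multicast networks: A R\'enyi divergence approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~9, 2016.
\bibitem{KEM} R.~Koetter, M.~Effros, and M.~M\'edard, ``A theory of network equivalence---Part I: Point-to-point channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~2, 2011.
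\bibitem{FongTanRelay} S.~L. Fong and V.~Y.~F. Tan, ``Achievable rates for Gaussian degraded relay channels with non-vanishing error probabilities,'' arXiv:1604.01566, 2016.
\bibitem{HKM} B.~Haeupler, M.~Kim, and M.~M\'edard, ``Optimality of network coding with buffers,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2011.
\bibitem{DDHE} T.~K. Dikaliotis, A.~G. Dimakis, T.~Ho, and M.~Effros, ``On the delay of network coding over line networks,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2009.
\bibitem{GW} P.~W. Glynn and W.~Whitt, ``Departures from many queues in series,'' \emph{Ann. Appl. Probab.}, vol.~1, no.~4, 1991.
\bibitem{Baryshnikov} Yu.~Baryshnikov, ``GUEs and queues,'' \emph{Probab. Theory Related Fields}, vol.~119, 2001.
\bibitem{GTW} J.~Gravner, C.~A. Tracy, and H.~Widom, ``Limit theorems for height fluctuations in a class of discrete space and time growth models,'' \emph{J. Stat. Phys.}, vol.~102, 2001.
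\bibitem{Horstein} M.~Horstein, ``Sequential transmission using noiseless feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~9, no.~3, 1963.
\bibitem{SF11} O.~Shayevitz and M.~Feder, ``Optimal feedback communication via posterior matching,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~3, 2011.
\bibitem{LiElGamal} C.~T. Li and A.~El~Gamal, ``An efficient feedback coding scheme with low error probability for discrete memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~6, 2015.
\bibitem{SF16} O.~Shayevitz and M.~Feder, ``A simple proof for the optimality of randomized posterior matching,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~6, 2016.
\bibitem{Lalitha} A.~Lalitha, A.~Khina, T.~Javidi, and V.~Kostina, ``Real-time binary posterior matching,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2019.
\bibitem{GuoKostina} N.~Guo and V.~Kostina, ``Reliability function for streaming over a DMC with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, no.~4, 2023.
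\bibitem{ADT} A.~S. Avestimehr, S.~N. Diggavi, and D.~N.~C. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~4, 2011.
\bibitem{EK} S.~N. Ethier and T.~G. Kurtz, \emph{Markov Processes: Characterization and Convergence}. New York: Wiley, 1986.
\bibitem{BM} T.~Bodineau and J.~Martin, ``A universality property for last-passage percolation paths close to the axis,'' \emph{Electron. Commun. Probab.}, vol.~10, 2005.
\bibitem{KMT} J.~Koml\'os, P.~Major, and G.~Tusn\'ady, ``An approximation of partial sums of independent RV's, and the sample DF. II,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol.~34, 1976.
\bibitem{TW} C.~A. Tracy and H.~Widom, ``Level-spacing distributions and the Airy kernel,'' \emph{Commun. Math. Phys.}, vol.~159, 1994.
\end{thebibliography}

\end{document}
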